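\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbf E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathfrak L}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\begin{document}
\title{Green Matrix for Fractional Diffusion Equations with Time-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Green matrix of the Cauchy problem for a diffusion equation with the Caputo derivative of order $\alpha\in(0,1)$, whose coefficients are merely measurable in time and Dini continuous in space. It obeys the same upper and lower bounds as for the Laplacian. For every modulus of continuity violating the Dini condition, each of these bounds can fail. Without any continuity of the coefficients we obtain estimates of Aleksandrov and Krylov--Safonov type and, for equations in divergence form, two-sided bounds of Aronson type.
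\end{abstract}

\section{INTRODUCTION}

The subject of this paper is the Cauchy problem
\begin{gather}
\left(\D u\right)(t,x)-B(t)u(t,x)=f(t,x),\quad t\in(0,T],\ x\in\Rn,\label{eq}\\
u(0,x)=u_0(x).\label{ic}
\end{gather}
Here $0<\alpha<1$, the Caputo derivative and the fractional integrals are
$$
\D u=\frac{\partial}{\partial t}I^{1-\alpha}[u-u(0,\cdot)],\qquad
(I_\tau^\beta v)(t)=\frac1{\Gamma(\beta)}\int_\tau^t(t-s)^{\beta-1}v(s)\,ds,\quad I^\beta=I^\beta_0,
$$
and
$$
B(t)=a_{ij}(t,x)\partial_i\partial_j+b_j(t,x)\partial_j+c(t,x),\qquad \partial_j=\partial/\partial x_j,
$$
is a uniformly elliptic operator with bounded real coefficients. Repeated indices are summed.

Such equations model subdiffusion \cite{MK}, and the dependence of $B$ on $t$ corresponds to a medium that changes during the process. For $B=\Delta$ the fundamental solution goes back to Schneider and Wyss \cite{SW} and Kochubei \cite{K1}. Eidelman and Kochubei \cite{EK} used the Levi method to treat H\"older continuous coefficients independent of $t$; see \cite{K2} for systems. They pointed out cases in which their method tolerates a dependence on $t$ (lower order terms, zero initial data, $n=1$), and they conjectured that stationarity is not needed at all.

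For stationary operators much more is now known. The subordination identity \cite{BM} expresses the solution through the semigroup $e^{rB}$, and it leads to two-sided estimates of the kernels; see Chen, Kim, Kumagai and Wang \cite{CKKW1,CKKW2} and Johnston and Kolokoltsov \cite{JK}. For abstract equations with a H\"older continuous dependence on $t$ there are operator-valued fundamental solutions \cite{EB,HZ}. When the coefficients are only measurable in $t$, the theory has been developed without kernels. It includes Zacher's results on weak solutions and their H\"older continuity \cite{Z1,Z2}, the $L_p$-theory of Dong and Kim \cite{DK}, and the recent Schauder estimates of Choi and Ryu \cite{CR}. The lack of a usable kernel representation, even for $a_{ij}=a_{ij}(t)$, is discussed in \cite{DK,CR}.

Our aim is to construct, with no regularity in $t$, a Green matrix of the problem. This is a pair of kernels $\{Z,Y\}$ such that the solution is
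\begin{equation}\label{rep}
u(t,x)=\int_{\Rn}Z(t,x;\xi)u_0(\xi)\,d\xi+\int_0^td\tau\int_{\Rn}Y(t,x;\tau,\xi)f(\tau,\xi)\,d\xi .
\end{equation}
By a solution we mean a function $u$ such that:
\begin{description}
\item[(i)] $u$ is continuous on $[0,T]\times\Rn$, and $D_xu$, $D_x^2u$ are continuous on $(0,T]\times\Rn$;
\item[(ii)] for each $x$, the function $I^{1-\alpha}u(\cdot,x)$ is absolutely continuous on $[0,T]$;
\item[(iii)] for each $x$, \eqref{eq} holds for almost all $t$, and \eqref{ic} holds.
\end{description}
If the coefficients and $f$ are continuous, then $I^{1-\alpha}u$ is continuously differentiable for $t>0$, and $u$ is a classical solution in the sense of \cite{EK}.

We confirm the conjecture of \cite{EK} for coefficients measurable in $t$ and Dini continuous in $x$. We also replace the nonnegativity of $Z$ and $Y$ by lower bounds matching the upper ones, and sharpen the estimates of the remainder terms. It is then natural to ask whether ellipticity alone implies the two-sided bounds. We show that it does for operators in divergence form. For the operator $B$ it does not: a modulus of continuity guarantees these bounds if and only if it satisfies the Dini condition. What remains true for arbitrary measurable coefficients is an Aleksandrov estimate, a H\"older estimate, and the existence of a generalized Green matrix. (For operators that are nonlocal also in $x$, a H\"older estimate in the nondivergence case is due to Allen \cite{Al}.)

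Our starting point is Kolokoltsov's chronological Feynman--Kac formula \cite{Kol}. It represents the solution of an abstract nonstationary equation as an average of the propagators of the operators $B(t-S_s)$ over the paths of a stable subordinator $S$. The coefficients of these operators are in general discontinuous in the ``operational time'' $s$, even if those of $B$ are smooth. However, their ellipticity constant and their modulus of continuity in $x$ do not depend on the path. Hence every parabolic estimate that needs only measurability in time holds uniformly over the paths. We put the formula into a kernel form, verify it directly under our assumptions, and average such estimates.

The results are stated in Sect. 2. Sect. 3 is preparatory, and Sect. 4 treats the parabolic equation in operational time. The Green matrix is constructed in Sect. 5. The counterexamples are given in Sect. 6, and Sect. 7 deals with measurable coefficients.

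\section{MAIN RESULTS}

{\bf 2.1.} {\it Assumptions and notation}. A {\it modulus} is a continuous nondecreasing concave function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is a {\it Dini modulus} if
$$
\Omega(h)=\int_0^h\frac{\omega(z)}z\,dz<\infty .
$$
We use the following conditions.
\begin{description}
\item[(B${}_1$)] The coefficients are Borel functions, $a_{ij}=a_{ji}$, and for some $\delta>0$
$$
\delta|\eta|^2\le a_{ij}\eta_i\eta_j\le\delta^{-1}|\eta|^2\quad(\eta\in\Rn),\qquad |b_j|,\ |c|\le\delta^{-1}.
$$
\item[(B${}_2$)] Each coefficient $g$ satisfies $|g(t,x)-g(t,y)|\le\omega(|x-y|)$ for all $t,x,y$.
\end{description}
The data $u_0,f$ are {\it admissible} if they are bounded Borel functions and, on each ball, $u_0$ and all the functions $f(t,\cdot)$ have a common Dini modulus of continuity.

All the estimates are expressed through one family of functions. For $k\in\mathbb R$ and $\sigma>0$ put
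$$
\EE_k^\sigma(t,x)=t^{-\alpha k/2}\ell_k(z)\exp\left(-\sigma z^{\frac2{2-\alpha}}\right),\quad z=\frac{|x|}{t^{\alpha/2}},\qquad
\ell_k(z)=\begin{cases}1,&k<2,\\ \log(2+1/z),&k=2,\\ z^{2-k},&k>2.\end{cases}
$$
The letters $C,\sigma$ stand for positive constants which may change from line to line. Unless stated otherwise, they depend only on $n,\alpha,\delta,\omega,T$.

\medskip
{\bf 2.2.} {\it Dini continuous coefficients}. In the statements about kernels, $0\le\tau<t\le T$, $x\ne\xi$, and $|m|\le2$.

\begin{teo}
Assume {\rm (B${}_1$)} and {\rm (B${}_2$)} with a Dini modulus $\omega$.

a) For admissible data the problem \eqref{eq}, \eqref{ic} has exactly one bounded solution. It is given by \eqref{rep}, where $D_x^mZ$ and $D_x^mY$ are continuous in all the variables and have the following properties.
\begin{description}
\item{\rm(i)} The kernels satisfy the estimates
$$
|D_x^mZ|\le C\EE^\sigma_{n+|m|}(t,x-\xi),\qquad
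|D_x^mY|\le\frac C{t-\tau}\EE^\sigma_{n+|m|-2}(t-\tau,x-\xi).
$$
\item{\rm(ii)} They solve the homogeneous equation: $Z=I^\alpha BZ$ and $Y=I^\alpha_\tau BY$.
\item{\rm(iii)} Let $\omega(h)={\rm const}\cdot h^\gamma$, $0<\gamma\le1$. Write $Z=Z_0+V_Z$, $Y=Y_0+V_Y$, where $\{Z_0,Y_0\}$ is the Green matrix for $B_\xi=a_{ij}(t,\xi)\partial_i\partial_j$. Then
$$
|D_x^mV_Z|\le C\EE^\sigma_{n+|m|-\gamma}(t,x-\xi),\qquad
|D_x^mV_Y|\le\frac C{t-\tau}\EE^\sigma_{n+|m|-2-\gamma}(t-\tau,x-\xi).
$$
\item{\rm(iv)} The fractional derivatives of order $\alpha$ of $Z,V_Z$, and those of $Y,V_Y$ with the initial point $\tau$, obey for almost all $t$ the bounds given above for $|m|=2$.
\end{description}

b) For $x$ in a ball and $0<t<t'\le T$,
$$
|u(t',x)-u(t,x)|\le C\left(\frac{t'-t}t\right)^\alpha,
$$
where $C$ depends also on the ball and on the data.

c) The kernels are strictly positive, and
\begin{gather}
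C^{-1}\EE_n^C(t,x-\xi)\le Z(t,x;\xi)\le C\EE_n^\sigma(t,x-\xi),\label{twoZ}\\
C^{-1}\EE_{n-2}^C(t-\tau,x-\xi)\le(t-\tau)Y(t,x;\tau,\xi)\le C\EE_{n-2}^\sigma(t-\tau,x-\xi).\label{twoY}
\end{gather}
\end{teo}

For $n\ge2$ the estimates (iii) improve those of \cite{EK} already in the stationary case. Let, for instance, $n\ge5$ and $\gamma<1$. The singularities of $V_Z$ and $V_Y$ are estimated in \cite{EK} by $|x-\xi|^{2-n+\gamma-\gamma_0}$ and $|x-\xi|^{2-n+(\gamma-\gamma_0)/2}$, with $\gamma_0>0$. We obtain $|x-\xi|^{2-n+\gamma}$ and $|x-\xi|^{4-n+\gamma}$.

For $n=1$ the stationary theorem of \cite{EK} has two features that Theorem 1 lacks: $u_0$ may be merely continuous, and the second derivatives of $Z$ and $V_Z$ stay bounded near $x=\xi$. We show in Sect. 5.5 that the boundedness of $\partial_x^2Z$ is lost in our setting. The exponent $\alpha$ in b) cannot be increased even for $B=\Delta$ and continuous $f$, as the solutions $u=I^\alpha f$ with $f=f(t)$ show. The larger exponent stated in \cite{EK} requires more regularity of $f$ in $t$.

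The kernel $Y(t,x;\tau,\xi)$ will be seen to depend only on the coefficients on $[\tau,t]\times\Rn$. It is therefore defined whenever the assumptions of Theorem 1 hold on that strip.

\begin{teo}
Let $\omega$ be any modulus that is not a Dini modulus.

a) For every $n\ge1$ there are operators $B_\pm=a_\pm(t,x)\Delta$ satisfying {\rm (B${}_1$)} with $\delta=1/2$ and {\rm (B${}_2$)}, with $a_\pm$ continuous everywhere and smooth for $t>0$, such that for all $t\in(0,T]$ and $x\ne0$
$$
\limsup_{(\tau,\xi)\to(+0,0)}Y_+(t,x;\tau,\xi)=\infty,\qquad
\liminf_{(\tau,\xi)\to(+0,0)}Y_-(t,x;\tau,\xi)=0.
$$

b) If $n\ge2$, then neither inequality in \eqref{twoZ} holds with constants common to all smooth stationary operators satisfying {\rm (B${}_1$)} with $\delta=1/2$ and {\rm (B${}_2$)}.
\end{teo}

{\bf 2.3.} {\it Measurable coefficients}. We now drop the continuity assumption.

\begin{teo}
a) There are $C,\beta>0$, depending only on $n,\alpha,\delta,T$ and not on $\omega$, such that the solution from Theorem 1 satisfies
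\begin{gather}
|u(t,x)|\le C\sup|u_0|+C\left(\int_0^t\int_{\Rn}(t-\tau)^{\alpha-1}|f(\tau,\xi)|^{n+1}\,d\xi\,d\tau\right)^{\frac1{n+1}},\label{abp}\\
|u(t',x')-u(t,x)|\le C(\sup|u_0|+\sup|f|)\left(\frac{|x'-x|}{t^{\alpha/2}}+\frac{t'-t}t\right)^\beta,\quad 0<t\le t'\le T.\label{hol}
\end{gather}

b) Assume only {\rm (B${}_1$)}, and let $B^\varepsilon$ be obtained by mollifying the coefficients in $x$. There are a sequence $\varepsilon_k\to0$ and nonnegative kernels $Z,Y$ such that, for all admissible data, the bounded solutions corresponding to $B^{\varepsilon_k}$ converge to the function \eqref{rep} locally uniformly on $[0,T]\times\Rn$. This function satisfies \eqref{ic}, \eqref{abp} and \eqref{hol}.
\end{teo}

In b) the equation is satisfied only in this sense of approximation, and we do not assert that the limit is independent of the sequence.

Finally, let $B=\partial_i(a_{ij}(t,x)\partial_j\,\cdot\,)$. A {\it weak solution} is a function $u\in L_2(0,T;H^1)$ such that $I^{1-\alpha}(u-u_0)=I^1(Bu+f)$ in $H^{-1}$. By Zacher's theorem \cite{Z1}, it exists and is unique for $u_0\in L_2$, $f\in L_2(0,T;H^{-1})$. Its norm is bounded by the norms of the data, with a constant depending only on $\alpha,\delta,T$.

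\begin{teo}
Let $B=\partial_i(a_{ij}\partial_j\,\cdot\,)$, where $a_{ij}$ satisfy {\rm (B${}_1$)} on $[0,\infty)\times\Rn$. There are kernels $Z,Y$ such that, for every $T$ and all square integrable $u_0,f$, the weak solution is given by \eqref{rep}. They satisfy \eqref{twoZ} and \eqref{twoY} almost everywhere on $0<\tau<t<\infty$, with constants depending only on $n,\alpha,\delta$.
\end{teo}

For example, if $f=0$ and $n\ne4$, then Young's inequality gives
$$
\|u(t)\|_{L_2}\le Ct^{-\alpha\min(n/4,1)}(\|u_0\|_{L_1}+\|u_0\|_{L_2}),
$$
which is the optimal rate for $B=\Delta$ \cite{KSVZ}. For measurable coefficients the rate $t^{-\alpha n/(n+4)}$ was proved in \cite{KSVZ}, where its optimality was left open. Ignat \cite{I} has recently improved that rate by an energy method, obtaining in particular the optimal one for $n=1$.

\section{AUXILIARY RESULTS}

{\bf 3.1.} {\it The stable subordinator}. Let $(S_r)_{r\ge0}$ be the increasing L\'evy process with $\E e^{-\lambda S_r}=e^{-r\lambda^\alpha}$. For each $r>0$ the processes $(S_s)$ and $(r^{1/\alpha}S_{s/r})$ have the same law. The variable $S_r$ has a density $\psi(t,r)=r^{-1/\alpha}\psi(tr^{-1/\alpha},1)$. The function $\psi(\cdot,1)$ is continuous, unimodal and positive on $(0,\infty)$. Moreover (see \cite{Zo}),
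$$
\psi(t,1)\sim Ct^{-1-\alpha}\quad(t\to\infty),\qquad
\psi(t,1)\sim Ct^{-\frac{2-\alpha}{2-2\alpha}}\exp\left(-\sigma t^{-\frac\alpha{1-\alpha}}\right)\quad(t\to0).
$$
The Laplace transform in $t$ gives
\begin{equation}\label{phi}
\int_0^\infty\psi(t,r)\,dr=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad
\varphi(t,r):=\left(I^{1-\alpha}\psi(\cdot,r)\right)(t)=\frac t{\alpha r}\psi(t,r).
\end{equation}
Differentiating $\mathbf P(S_r<t)=\mathbf P(S_1<tr^{-1/\alpha})$ in $r$, we see that $\varphi(t,\cdot)$ is the density both of $(t/S_1)^\alpha$ and of $\zeta_t=\sup\{r:S_r<t\}$. We have $\varphi(t,r)=t^{-\alpha}\Phi(rt^{-\alpha})$ with $\Phi=\varphi(1,\cdot)$, and the above asymptotics imply
\begin{equation}\label{Phi}
C^{-1}\exp\left(-Cv^{\frac1{1-\alpha}}\right)\le\Phi(v)\le C\exp\left(-\sigma v^{\frac1{1-\alpha}}\right),\quad v>0.
\end{equation}
In particular, $\varphi(t,r)\le C_\lambda t^{-\alpha}e^{-\lambda r}$ and $\E e^{\lambda\zeta_t}\le C_\lambda$ for every $\lambda>0$ and all $t\le T$.

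We extend data, solutions and powers of $t$ by zero to $t<0$, and we put $B(t)=B(0)$ for $t<0$. Then \eqref{phi} yields
\begin{equation}\label{pot}
\int_0^\infty\E\,v(t-S_r)\,dr=(I^\alpha v)(t),\qquad \E(t-S_r)^{-\alpha}=\Gamma(1-\alpha)\varphi(t,r).
\end{equation}

The following computation is familiar from the stationary theory \cite{CKKW1,JK}.

\begin{lem}
Let $k,\lambda\in\mathbb R$, $\mu>0$ and $0<t\le T$. If $x\ne0$ or $k<2$, then
$$
C^{-1}\EE_k^C(t,x)\le\int_0^\infty r^{-k/2}e^{\lambda r-\mu|x|^2/r}\varphi(t,r)\,dr\le C\EE_k^\sigma(t,x).
$$
With $\psi$ in place of $\varphi$, the same holds with $t^{-1}\EE_{k-2}$ in place of $\EE_k$. The constants depend on $\alpha,k,\mu$ and $\lambda T^\alpha$ only.
\end{lem}

{\it Proof}. Put $r=t^\alpha v$ and $z=t^{-\alpha/2}|x|$. Since $1/(1-\alpha)>1$, the factor $e^{\lambda t^\alpha v}$ changes only the constants in \eqref{Phi}. It remains to estimate
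$$
\int_0^\infty v^{-k/2}\exp\left(-\mu z^2/v-\mu'v^{\frac1{1-\alpha}}\right)dv,\qquad \mu'>0.
$$
For $z\le1$ this is comparable to $1+\int_{z^2}^1v^{-k/2}dv$, hence to $\ell_k(z)$.

For $z\ge1$ let $v_0=z^{(2-2\alpha)/(2-\alpha)}$, so that $z^2/v_0=v_0^{1/(1-\alpha)}=z^{2/(2-\alpha)}$. Integration over $[v_0,2v_0]$ gives the lower bound. For all $v$ the exponent is at most $-\min(\mu,\mu')z^{2/(2-\alpha)}$. Using this for one half of the exponent, and $z\ge1$ for the other half, we get the upper bound. In both cases powers of $z$ are absorbed by the exponential. The assertion for $\psi$ follows from \eqref{phi}. $\quad\Box$

\medskip
{\bf 3.2.} {\it An interior estimate}. Fix $\delta$ and a Dini modulus $\omega$. Let $\LL$ be the class of operators $L=L(s)$, $s\ge0$, whose coefficients satisfy (B${}_1$) and (B${}_2$). We denote these coefficients again by $a_{ij},b_j,c$. We call $L$ {\it smooth} if they have bounded derivatives of all orders. By concavity,
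\begin{equation}\label{conc}
\omega(h)/h\ \text{is nonincreasing},\qquad \omega(\lambda h)\le(1+\lambda)\omega(h),\qquad \omega\le\Omega;
\end{equation}
in particular $h\le C\omega(h)$ for $h\le2$.

Let $G_\sigma(h,x)=(\sigma/\pi h)^{n/2}e^{-\sigma|x|^2/h}$. These functions form a convolution semigroup in $h$. For $y\in\Rn$, the operator $\partial_s+a_{ij}(s,y)\partial_i\partial_j$ has the kernel
$$
q^y(s,r,x)=\frac{\exp(-\frac14A^{-1}x\cdot x)}{(4\pi)^{n/2}(\det A)^{1/2}},\qquad A=\int_s^r(a_{ij}(s',y))\,ds'.
$$
With $h=r-s$ we have $|D^m_xq^y|\le Ch^{-|m|/2}G_\sigma(h,x)$ for $|m|\le3$.

Put $Q_\varrho(s_0,x_0)=[s_0,s_0+\varrho^2]\times\{|x-x_0|\le\varrho\}$.

\begin{lem}
There is $\varrho_0\in(0,1]$, depending only on $n,\delta,\omega$, with the following property. Let $L\in\LL$ be smooth, $\varrho\le\varrho_0$, and let $v$ be a smooth solution of $(\partial_s+L)v=F$ on $Q_\varrho(s_0,x_0)$. Suppose that on this cylinder
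$$
|v|\le N_0,\qquad |F|\le N_1,\qquad |F(s,x)-F(s,y)|\le N_2\,\omega(|x-y|),
$$
and put $N=N_0+\varrho^2N_1+\varrho^2\Omega(\varrho)N_2$. Then $|D_x^mv|\le CN\varrho^{-|m|}$ on $Q_{\varrho/2}(s_0,x_0)$ for $|m|\le2$. On the ball $|x-x_0|\le\varrho/4$, the function $D_x^2v(s_0,\cdot)$ has a modulus of continuity depending only on $n,\delta,\omega,\varrho,N$.
\end{lem}

{\it Proof}. Take a cylinder $Q_d(s_1,x_1)\subset Q_\varrho(s_0,x_0)$, and let $M_k$ be the maximum of $|D_x^kv|$ on it. Let $\chi=\chi_1(s)\chi_2(x)$ be a standard cutoff function, equal to 1 on $Q_{d/2}(s_1,x_1)$ and vanishing near $|x-x_1|=d$ and near $s=s_1+d^2$. Put $L_0=a_{ij}(s,x_1)\partial_i\partial_j$ and
$$
H=(\partial_s+L_0)(\chi v)=\chi F+\chi(L_0-L)v+v(\partial_s+L_0)\chi+2a_{ij}(s,x_1)\partial_i\chi\,\partial_jv .
$$
Since $D_x^2q^{x_1}$ has zero integral, Duhamel's formula for $\chi v$ gives
\begin{equation}\label{duh}
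D_x^2v(s_1,x_1)=-\int_{s_1}^{s_1+d^2}ds\int_{\Rn}D_x^2q^{x_1}(s_1,s,x_1-y)[H(s,y)-H(s,x_1)]\,dy .
\end{equation}
The leading coefficients of $L_0-L$ vanish at $x_1$, and so does $D_x\chi$. Hence, with $l=|y-x_1|$,
$$
|H(s,y)-H(s,x_1)|\le C\omega(l)(M_2+M_1+N_0+N_2)+C\frac ld\left(N_1+\frac{N_0}{d^2}+\frac{M_1}d\right).
$$
By \eqref{conc}, the integrals of $|D_x^2q^{x_1}|\,\omega(l)$ and $|D_x^2q^{x_1}|\,l$ in $y$ are at most $C\omega(\sqrt h)/h$ and $Ch^{-1/2}$, where $h=s-s_1$. Therefore
$$
|D_x^2v(s_1,x_1)|\le C\Omega(d)(M_2+N_2)+C(N_1+d^{-2}N_0+d^{-1}M_1).
$$
We use the interpolation inequality $d^{-1}M_1\le\varepsilon M_2+C_\varepsilon d^{-2}N_0$ and choose $\varepsilon$ and $\varrho_0$ small. This gives
$$
|D_x^2v(s_1,x_1)|\le\tfrac18M_2+CNd^{-2}.
$$

Now let $e(s,x)=\min\{\varrho-|x-x_0|,(s_0+\varrho^2-s)^{1/2}\}$, and let $M$ be the maximum of $e^2|D_x^2v|$ on $Q_\varrho(s_0,x_0)$. If $d=e(s_1,x_1)/2$, then $e\ge d$ on $Q_d(s_1,x_1)$, so that $M_2\le Md^{-2}$. Thus $M\le M/2+CN$. This proves the bound for $|m|=2$, and interpolation gives it for $|m|=1$.

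For the last assertion, fix the cutoff function of $Q_{\varrho/2}(s_0,x_0)$. Then \eqref{duh} holds with $s_1=s_0$, $d=\varrho/2$ and any $x_1$ such that $|x_1-x_0|\le\varrho/4$. By the bounds just proved, the part of the integral with $s<s_0+\varepsilon$ is $O(\Omega(\sqrt\varepsilon))$. In the remaining part the kernel is nonsingular, and that part changes by at most $C_\varepsilon\omega(|x_1-x_1'|)$ when $x_1$ is replaced by $x_1'$. Here the constants depend also on $\varrho$ and $N$. Since $\varepsilon$ is arbitrary, the assertion follows. $\quad\Box$

\section{THE LEVI METHOD IN OPERATIONAL TIME}

{\bf 4.1.} {\it The parabolic kernel}. For $L\in\LL$ and $0\le s<r$ put $h=r-s$ and
\begin{gather}
p_0(s,x;r,\xi)=q^\xi(s,r,x-\xi),\qquad K=\left(L(s)-a_{ij}(s,\xi)\partial_i\partial_j\right)p_0,\notag\\
p=p_L=p_0+p_0*K+p_0*K*K+\cdots,\label{levi}
\end{gather}
where $(P*P')(s,x;r,\xi)=\int_s^r\int_{\Rn}P(s,x;s',y)P'(s',y;r,\xi)\,dy\,ds'$. Let
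$$
U(s,r)g(x)=\int_{\Rn}p(s,x;r,\xi)g(\xi)\,d\xi .
$$

For smooth $L$ we use the classical theory \cite[Chapters 1, 2]{F}. It says that $p\ge0$, that $(\partial_s+L)p=0$, and that for bounded continuous $g$ the function $U(\cdot,r)g$ is the unique bounded solution of $(\partial_s+L)v=0$, $v(r)=g$. Uniqueness and the maximum principle give
\begin{equation}\label{mom}
U(s,s')U(s',r)=U(s,r),\qquad |U(s,r)1-1|+\int_{\Rn}p\,|x-\xi|^2d\xi\le Che^{Ch},
\end{equation}
with $C$ depending only on $n$ and $\delta$.

Gaussian bounds under a Dini condition are known; see \cite{PE,DKL}. We prove the precise version that we need.

\begin{prop}
For every $L\in\LL$ the series \eqref{levi} converges, $p$ is twice continuously differentiable in $x$, and \eqref{mom} holds. Moreover, the following is true for $|m|\le2$, with constants depending only on $n,\delta,\omega$.
\begin{description}
\item{\rm(i)} We have
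\begin{gather}
|D_x^m(p-p_0)|\le Ce^{Ch}\Omega(\sqrt h)\,h^{-|m|/2}G_\sigma(h,x-\xi),\label{prem}\\
|D_x^mp|\le Ce^{Ch}h^{-|m|/2}G_\sigma(h,x-\xi),\qquad p\ge C^{-1}e^{-Ch}G_C(h,x-\xi).\label{pest}
\end{gather}
\item{\rm(ii)} Suppose that the coefficients of $L_k\in\LL$ converge to those of $L$ for almost all times in $(s,r)$ and all points of $\Rn$. If $x_k\to x$ and $\xi_k\to\xi$, then $D_x^mp_{L_k}(s,x_k;r,\xi_k)\to D_x^mp_L(s,x;r,\xi)$.
\item{\rm(iii)} For fixed $h$, the functions $D_x^2U(s,r)g$ with $L\in\LL$ and continuous $g$, $|g|\le1$, are equicontinuous.
\item{\rm(iv)} Let $|g|\le N$, let $g$ be continuous, and let $\omega_1$ be a Dini modulus. If $|g(y)-g(x)|\le\omega_1(|y-x|)$ for a given $x$ and all $y$, then
\begin{gather}
|D_x^mU(s,r)g(x)|\le\kappa_1(h):=C\left(\omega_1(\sqrt h)/h+Ne^{Ch}\right),\label{kap}\\
U(s,r)g(x)=g(x)+\int_s^rL(s')U(s',r)g(x)\,ds'.\label{back}
\end{gather}
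\end{description}
\end{prop}

{\bf 4.2.} {\it Proof of Proposition 1}. We begin with the series. By \eqref{conc},
$$
|K|\le\kappa(h)G_\sigma(h,x-\xi),\qquad \kappa(h)=C\left(\omega(\sqrt h)/h+1\right).
$$
The Dini condition allows us to choose $\lambda$ with $\int_0^\infty e^{-\lambda h}\kappa(h)\,dh\le1/2$. The term of \eqref{levi} with $j\ge1$ factors $K$ is then bounded by
$$
CG_\sigma(h,x-\xi)\int_0^h\kappa^{*j}\le C2^{1-j}e^{\lambda h}G_\sigma(h,x-\xi)\int_0^h\kappa,
$$
where $\kappa^{*j}$ is a convolution power on the half-line. This proves the convergence, and \eqref{prem} for $m=0$. The same majorants give (ii) for $m=0$: one applies dominated convergence first to the spatial integrals, then to the time integrals, and then to the series.

Next let $L$ be smooth. We apply Lemma 2 to $v=p-p_0$, $F=-K$ on $Q_\varrho(s,x)$, where $\varrho=\min(\sqrt h/2,\varrho_0)$. On this cylinder the Gaussian factors do not exceed $CG$, where $G=G_{\sigma/2}(h,x-\xi)$. By \eqref{conc}, $\omega(\sqrt h)\,l/\sqrt h\le\omega(l)$ for $l\le\sqrt h$. We may therefore take
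$$
N_0=Ce^{Ch}\Omega(\sqrt h)G,\qquad N_1=C\kappa(h)G,\qquad N_2=C(h^{-1}+1)G .
$$
This gives \eqref{prem} and the upper bound in \eqref{pest}. Lemma 2 with $F=0$ gives (iii), and also the equicontinuity in $x$ of the functions $D_x^2p$ for fixed $h$.

By \eqref{prem}, there is $h_0>0$ such that $p\ge C^{-1}h^{-n/2}$ whenever $|x-\xi|^2\le h\le h_0$. In the general case let $j$ be the least integer with $j\ge9|x-\xi|^2/h+h/h_0$. Divide $[s,r]$ and the segment $[x,\xi]$ into $j$ equal parts. Use the first identity in \eqref{mom}, restricting the integrations to the balls of radius $\frac13\sqrt{h/j}$ about the division points. We obtain $p\ge C^{-j}h^{-n/2}$, which is the lower bound in \eqref{pest}.

If $m=0$ or $h\ge\varrho_0^2$, then \eqref{kap} follows from \eqref{pest}. Otherwise we apply Lemma 2 to $v=U(\cdot,r)g-g(x)$ on $Q_{\sqrt h/2}(s,x)$. Here $F=-g(x)c$, so that $N_1,N_2\le CN$. By \eqref{mom} and \eqref{pest}, $N_0\le C(\omega_1(\sqrt h)+Nh)$. This proves \eqref{kap}. Since $\kappa_1$ is locally integrable, \eqref{back} follows by integrating the equation.

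Finally, for arbitrary $L\in\LL$ we extend the coefficients by $L(s)=L(0)$ to $s<0$ and mollify them in $(s,x)$. The resulting smooth operators belong to $\LL$. Their coefficients converge for almost all $s$ and all rational $x$, and so for all $x$ by (B${}_2$). Hence their kernels converge to $p$. By the equicontinuity, the derivatives of order $|m|\le2$ converge locally uniformly in $x$. All the estimates pass to the limit, and so do \eqref{mom} and \eqref{back}, by dominated convergence. The equicontinuity also extends (ii) to $|m|\le2$. $\quad\Box$

\medskip
Three further facts are evident from \eqref{levi}. The kernel $p_L(s,x;r,\xi)$ depends only on the restriction of $L$ to $(s,r)$. It is unchanged under a simultaneous shift or dilation of time; in particular, the kernel of $L$ on $[0,r]$ is the kernel of $s\mapsto rL(rs)$ on $[0,1]$. It depends measurably on any parameter on which the coefficients depend measurably.

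\section{THE GREEN MATRIX}

In this section we prove Theorem 1.

\smallskip
{\bf 5.1.} {\it The scheme}. For every Borel function $\theta(s)\le T$ the operator $s\mapsto B(\theta(s))$ belongs to $\LL$. Given $0\le\tau<t\le T$, consider the random time and the random operator
$$
R=\left(\frac{t-\tau}{S_1}\right)^\alpha,\qquad L(s)=B\left(t-(t-\tau)\frac{S_{s/R}}{S_1}\right).
$$
As $s$ runs over $[0,R]$, the argument of $B$ decreases from $t$ to $\tau$. We define
\begin{gather}
Y(t,x;\tau,\xi)=\frac\alpha{t-\tau}\,\E\left[R\,p_L(0,x;R,\xi)\right],\label{Y}\\
Z(t,x;\xi)=\frac1{\Gamma(1-\alpha)}\int_0^tY(t,x;\tau,\xi)\tau^{-\alpha}d\tau .\label{Z}
\end{gather}
The kernels $Y_0,Z_0$ are given by the same formulas with $p_0$ in place of $p$.

Since $R$ has the density $\varphi(t-\tau,\cdot)$, it follows from \eqref{phi} that for any Borel $\Theta\ge0$
\begin{equation}\label{tr}
\frac\alpha{t-\tau}\E[R\,\Theta(R)]=\int_0^\infty\Theta(r)\psi(t-\tau,r)\,dr .
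\end{equation}
The integration in \eqref{Z} turns the right-hand side into $\int_0^\infty\Theta(r)\varphi(t,r)\,dr$. Thus an upper or lower bound $\Theta(r)$ for $p_L(0,x;r,\xi)$, valid for all paths, gives the bound $\int\Theta\psi\,dr$ for $Y$ and the bound $\int\Theta\varphi\,dr$ for $Z$.

\medskip
{\bf 5.2.} {\it Estimates and continuity}. If $|x-\xi|\ge\varepsilon$, then $R|D_x^mp_L|\le C_\varepsilon e^{CR}$ by \eqref{pest}. Also $R\le(T/S_1)^\alpha$, and the latter variable has all exponential moments. We may therefore differentiate in $x$ under the expectation. Now \eqref{tr}, Lemma 1 and \eqref{pest} prove the assertions a)(i) and c). In particular, $D_x^mY$ is bounded for $|x-\xi|\ge\varepsilon$. In the same way \eqref{prem} proves a)(iii), since there $\Omega(\sqrt h)=Ch^{\gamma/2}$.

To prove the continuity, let $(t_k,x_k,\tau_k,\xi_k)\to(t,x,\tau,\xi)$, where $\tau<t$ and $x\ne\xi$. For each coefficient $g$ of $B$ and each $y$, the functions $v\mapsto g(t_k-(t_k-\tau_k)v,y)$ converge in $L_1(0,1)$ to $g(t-(t-\tau)v,y)$. Every subsequence has a further subsequence along which they converge for almost all $v$ and all rational $y$, hence for all $y$. For $0<s<1$ the variable $S_s/S_1$ has a density. By Fubini's theorem, for almost every path the operators
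$$
s\mapsto R_kB\left(t_k-(t_k-\tau_k)S_s/S_1\right),\qquad 0\le s\le1,
$$
converge along this subsequence as required in Proposition 1(ii). Since $R_k\to R\in(0,\infty)$, they lie in a single class $\LL$, whose parameters depend on the path. By dominated convergence, $D_x^mY$ is continuous. The continuity of $D_x^mZ$ then follows from \eqref{Z}.

\medskip
{\bf 5.3.} {\it Potentials}. By \eqref{Z}, the function \eqref{rep} equals
$$
u(t,x)=WF(t,x):=\int_0^t\int_{\Rn}Y(t,x;\tau,\xi)F(\tau,\xi)\,d\xi\,d\tau,\qquad F=f+\frac{t^{-\alpha}u_0}{\Gamma(1-\alpha)} .
$$
Let $U_t(s,r)$ be the propagator of the random operator $s\mapsto B(t-S_s)$. For every Borel function $F$ with $|F|\le Nt^{-\alpha}$ we claim that
\begin{equation}\label{FK}
WF(t,x)=\int_0^\infty\E\left[U_t(0,r)F(t-S_r,\cdot)(x)\right]dr .
\end{equation}
This is a formula of the type found in \cite{Kol}. By \eqref{mom} and \eqref{pot}, the right-hand side converges absolutely and is bounded by $CN$. For fixed $r$, replace the process $S_s$ by $r^{1/\alpha}S_{s/r}$. Then, for a fixed path, substitute $\tau=t-r^{1/\alpha}S_1$. We get $r=R$, $|dr|=\alpha R(t-\tau)^{-1}d\tau$ and $r^{1/\alpha}S_{s/r}=(t-\tau)S_{s/R}/S_1$. This proves \eqref{FK}.

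Now let the data be admissible, and let $x$ vary in a ball. In this subsection the constants may depend on the ball and on the data. The functions $t^\alpha F(t,\cdot)$ satisfy the assumptions of Proposition 1(iv) with common $N$ and $\omega_1$. Hence
\begin{equation}\label{maj}
|D_x^mU_t(s,r)F(t-S_r,\cdot)(x)|\le\kappa_1(r-s)(t-S_r)^{-\alpha}.
\end{equation}
By \eqref{FK} and \eqref{pot}, $u(t,\cdot)$ is twice continuously differentiable, and
\begin{equation}\label{D2u}
|D_x^mu(t,x)|\le C\int_0^\infty\kappa_1(r)\varphi(t,r)\,dr\le Ct^{-\alpha},\qquad |m|\le2 .
\end{equation}

Insert \eqref{back} into \eqref{FK}. Using \eqref{pot} and changing the order of integration, we find that
\begin{equation}\label{split}
u(t,x)=I^\alpha F(t,x)+\int_0^\infty ds\ \E\int_s^\infty B(t-S_s)U_t(s,r)F(t-S_r,\cdot)(x)\,dr .
\end{equation}
The change of order is legitimate: by \eqref{maj}, the integral of the absolute value is at most
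$$
C\int_0^\infty\left(\int_0^r\kappa_1\right)\varphi(t,r)\,dr=C\int_0^\infty\left(\int_0^{t^\alpha v}\kappa_1\right)\Phi(v)\,dv<\infty .
$$
This quantity tends to zero as $t\to0$. Since $I^\alpha F=u_0+I^\alpha f$, we see that $u(t,\cdot)\to u_0$ locally uniformly.

Fix $s$ in \eqref{split} and put $t'=t-S_s$. The process $S'_v=S_{s+v}-S_s$ is a copy of $S$ independent of $S_s$. The operator $U_t(s,s+v)$ is the propagator $U_{t'}(0,v)$ built from $S'$, and $t-S_{s+v}=t'-S'_v$. By \eqref{FK}, the conditional expectation of the inner integral in \eqref{split}, given $S_s$, equals $(Bu)(t',x)$; it vanishes if $t'<0$. Applying \eqref{pot} once more, we arrive at
\begin{equation}\label{volt}
u=u_0+I^\alpha(f+Bu).
\end{equation}
Hence $I^{1-\alpha}(u-u_0)=I^1(f+Bu)$. This gives the conditions (ii) and (iii) in the definition of a solution.

By \eqref{D2u}, $|f+Bu|\le Ct^{-\alpha}$. The integral $\int_0^t(t-\tau)^{\alpha-1}\tau^{-\alpha}d\tau$ does not depend on $t$. Therefore \eqref{volt} implies, for $t<t'$,
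\begin{multline*}
|u(t',x)-u(t,x)|\le C\int_0^{t'}\left|(t'-\tau)^{\alpha-1}-(t-\tau)^{\alpha-1}\right|\tau^{-\alpha}d\tau\\
=2C\int_t^{t'}(t'-\tau)^{\alpha-1}\tau^{-\alpha}d\tau\le\frac{2C}\alpha\left(\frac{t'-t}t\right)^\alpha
\end{multline*}
(recall that powers of negative numbers are taken to be zero). This proves the assertion b) and, together with \eqref{D2u}, the continuity of $u$.

Let $\mu_r$ be the common modulus of continuity provided by Proposition 1(iii) for $h=r$. Then
$$
t^\alpha|D_x^2u(t,x)-D_x^2u(t,x')|\le C_\lambda\int_0^\infty\min\{\mu_r(|x-x'|),\kappa_1(r)\}e^{-\lambda r}dr .
$$
For large $\lambda$ the right-hand side tends to zero with $|x-x'|$, and it does not depend on $t$. By the Arzel\`a--Ascoli theorem and the continuity of $u$, the derivatives $D_xu$ and $D^2_xu$ are jointly continuous for $t>0$. Thus $u$ is a bounded solution.

To prove a)(ii), apply \eqref{volt} at a point $x$ to smooth compactly supported data vanishing near $\xi=x$. We get
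$$
\int_{\Rn}(Z-I^\alpha BZ)u_0\,d\xi+\int_0^t\int_{\Rn}(Y-I^\alpha_\tau BY)f\,d\xi\,d\tau=0 .
$$
By Sect. 5.2 the expressions in parentheses are continuous in $(\tau,\xi)$ for $\xi\ne x$, so they vanish. Consequently, for almost all $t$,
$$
\D Z=BZ,\qquad \D V_Z=BV_Z+(B-B_\xi)Z_0,
$$
and similarly for $Y$. This gives a)(iv), because $|x|^\gamma\EE^\sigma_k$, $\EE^\sigma_{k-1}$ and $\EE^\sigma_{k-2}$ do not exceed $C\EE^{\sigma/2}_{k-\gamma}$ for $0\le\gamma\le1$.

\medskip
{\bf 5.4.} {\it Uniqueness}. Let $u$ be a bounded solution with zero data, and suppose that it is positive somewhere. Put $\phi=E_\alpha(\lambda t^\alpha)(1+|x|^2)$, where $E_\alpha$ is the Mittag-Leffler function. Since $\D\phi=\lambda\phi$, we have $\D\phi-B\phi\ge1$ for large $\lambda$.

The ratio $u/\phi$ attains its maximum $\mu>0$ at a point $(t_0,x_0)$ with $t_0>0$. The function $w=\mu\phi-u$ is nonnegative, and at this point $w=0$, $D_xw=0$, $D_x^2w\ge0$. These functions are continuous and the coefficients are bounded, so $Bw(t,x_0)\ge-\mu/2$ on some interval $[t_1,t_0]$ with $0<t_1<t_0$. From now on $x=x_0$. Almost everywhere on that interval
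$$
\partial_tI^{1-\alpha}w\ge\D w\ge Bw+\mu\ge\mu/2 .
$$
The function $\int_0^{t_1}(t-\tau)^{-\alpha}w\,d\tau$ does not increase for $t\ge t_1$. Hence $y=I_{t_1}^{1-\alpha}w-\frac\mu2(t-t_1)$ is nondecreasing on $[t_1,t_0]$, and $y(t_1)=0$. Then
$$
I_{t_1}^\alpha y=\int_{t_1}^t\left(w(\tau,x_0)-\frac{\mu(\tau-t_1)^\alpha}{2\Gamma(1+\alpha)}\right)d\tau
$$
is nondecreasing too. Its continuous integrand must be nonnegative, which contradicts $w(t_0,x_0)=0$. Thus $u\le0$, and likewise $u\ge0$. Theorem 1 is proved. $\quad\Box$

\medskip
{\bf 5.5.} {\it The one-dimensional case}. Let $n=1$. Since $|\partial_xp_0|\le C|x-\xi|h^{-1}G_\sigma$, we have $|\partial_xZ_0|\le C|x-\xi|\EE_3^\sigma\le Ct^{-\alpha}$. For H\"older continuous coefficients, a)(iii) then gives $|\partial_xZ|\le Ct^{-\alpha}$, as in \cite{EK}.

In contrast, the stationary bound $|\partial_x^2Z|\le Ct^{-3\alpha/2}$ fails for $B=a(t)\partial_x^2$ if $a$ has a jump. Indeed, if it held, the limit $z(t)=\partial_xZ(t,\xi+0;\xi)$ would exist and be continuous for $t>0$. Here $Z$ is even in $x-\xi$ and has unit integral. Integrating a)(ii) over $x>\xi+\varepsilon$ and letting $\varepsilon\to0$, we would get $I^\alpha(az)=-1/2$. Then $a(t)z(t)=-t^{-\alpha}/(2\Gamma(1-\alpha))$ almost everywhere, which is impossible at a jump of $a$.

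\section{NECESSITY OF THE DINI CONDITION}

In this section we prove Theorem 2. We perturb the Laplacian on a sequence of shrinking sets, placed so that all the perturbations act on the kernel with the same sign.

\smallskip
{\bf 6.1.} {\it The kernel $Y$}. For $B=\Delta$ the formula \eqref{Y} gives $Y=Y_\Delta(t-\tau,x-\xi)$, where
$$
Y_\Delta(t,x)=\int_0^\infty G_{1/4}(r,x)\psi(t,r)\,dr .
$$
Let $\Lambda_\lambda(t,x)=(\lambda^{2/\alpha}t,\lambda x)$ and $\nu=n+2/\alpha$. Then $(\Delta Y_\Delta)\circ\Lambda_\lambda=\lambda^{-\nu}\Delta Y_\Delta$. The radial derivative of $Y_\Delta(1,\cdot)$, multiplied by $|x|^{n-1}$, is negative and tends to zero at infinity. Hence $\Delta Y_\Delta(1,x_*)>0$ for some $x_*\ne0$.

Choose a small closed ball $Q\subset\{1/2<t<2\}$ about $(1,x_*)$ and a small $\theta>0$, with $2\theta^{2/\alpha}<\min(1/2,T)$, so that
\begin{equation}\label{sign}
\Delta Y_\Delta(P-P')\ge\sigma\quad\text{for }P\in Q,\ P'\in\Lambda_\lambda Q,\ 0<\lambda\le\theta .
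\end{equation}
The sets $Q_k=\Lambda_{\theta^k}Q$, $k\ge1$, occupy disjoint time intervals, which decrease to zero. Take a smooth $\chi\ge0$ supported in $Q$ with unit integral, and put
$$
\chi_k=\chi\circ\Lambda_{\theta^{-k}},\quad F_k=\theta^{-k\nu}\chi_k,\quad \eta_k=\varepsilon\omega(\theta^k),\quad a_\pm=1\pm\sum_{k\ge1}\eta_k\chi_k .
$$
Each $F_k$ has unit integral. Also $\eta_k\to0$, and $\sum\eta_k=\infty$ because $\omega$ is not a Dini modulus. By \eqref{conc},
$$
\eta_k|\chi_k(t,x)-\chi_k(t,y)|\le C\varepsilon\omega(\theta^k)\min(1,\theta^{-k}|x-y|)\le C\varepsilon\omega(|x-y|).
$$
So for small $\varepsilon$ the coefficients $a_\pm$ have all the required properties.

Let $\phi_k=Y_\Delta*F_k$ be the solution of $\D\phi_k-\Delta\phi_k=F_k$ with zero initial value. By \eqref{sign} and homogeneity, $\Delta\phi_k\ge\sigma\theta^{-l\nu}$ on $Q_l$ for $l<k$. On $Q_k$ we have $|\Delta\phi_k|\le Ct^\alpha\sup|\Delta F_k|\le C\theta^{-k\nu}$. On $Q_l$ with $l>k$ the function $\phi_k$ vanishes. Thus, for small $\varepsilon$,
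\begin{equation}\label{three}
\chi_l\Delta\phi_k\ge\sigma F_l\quad(l<k),\qquad \eta_k|\chi_k\Delta\phi_k|\le F_k,\qquad \chi_l\Delta\phi_k\ge0\quad(l>k).
\end{equation}

Let $W$ be the potential for $B_\pm$. We have
$$
(\D-B_\pm)\phi_k=F_k\mp\sum_{l\le k}\eta_l\chi_l\Delta\phi_k .
$$
Deleting the terms with $l>k$ from $a_\pm$ changes neither this identity nor the potential of its right-hand side, and it makes the coefficient smooth. So by Theorem 1, $\phi_k$ equals this potential. Fix $t>0$ and $x\ne0$, and put $m_k=WF_k(t,x)\ge0$. Since $W$ preserves positivity, \eqref{three} yields
\begin{equation}\label{rec}
\pm(m_k-\phi_k)\ge\sigma\sum_{l<k}\eta_lm_l-m_k,
\end{equation}
where $\phi_k=\phi_k(t,x)\to Y_\Delta(t,x)>0$.

With the upper sign, \eqref{rec} reads $2m_k\ge\phi_k+\sigma\sum_{l<k}\eta_lm_l$. This gives first $\liminf m_k>0$, and then $m_k\to\infty$. With the lower sign it reads $\sigma\sum_{l<k}\eta_lm_l\le\phi_k$, so that $\liminf m_k=0$. For large $k$, the number $m_k$ is an average of $Y_\pm(t,x;\cdot,\cdot)$ over $Q_k$. This proves a).

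\medskip
{\bf 6.2.} {\it The kernel $Z$}. Let $n\ge2$, and let $J$ be the Bessel kernel, that is, the kernel of $(1-\Delta)^{-1}$. As $x\to0$,
$$
|DJ(x)|\le C|x|^{1-n},\qquad \partial_1^2J(x)=c_n|x|^{-n}\left(nx_1^2/|x|^2-1+o(1)\right),\quad c_n>0 .
$$
We repeat the construction in $\Rn$. Now $Q$ is a small ball about $(1,0,\dots,0)$, $Q_k=\theta^kQ$, $\nu=n$, and $\phi_k=J*F_k$. If $Q$ and $\theta$ are small, then the difference of a point of $Q_l$ and a point of $Q_k$, $l\ne k$, is nearly parallel to the first axis, and its length is comparable to $\theta^{\min(k,l)}$. Also $|\partial_1^2\phi_k|=|\partial_1J*\partial_1F_k|\le C\theta^{-kn}$ on $Q_k$. Thus \eqref{three} holds with $\partial_1^2$ in place of $\Delta$.

The sets $Q_l$ are disjoint. Hence, for small $\varepsilon$, the smooth stationary operators
$$
B_j=\Delta\pm\sum_{l\le j}\eta_l\chi_l\partial_1^2
$$
satisfy (B${}_1$) with $\delta=1/2$ and (B${}_2$). Let $U(r)=e^{rB_j}$ and $\mathcal R=\int_0^\infty e^{-r}U(r)\,dr=(1-B_j)^{-1}$. Fix $x$ with $|x|=1$ and put $m_k=\mathcal RF_k(x)$; these numbers depend on $j$. Applying $\mathcal R$ to $(1-B_j)\phi_k$, we obtain \eqref{rec} for $k\le j$. The numbers $\phi_k(x)$ lie between two positive constants. Therefore, as $j\to\infty$, we have $m_j\to\infty$ for the upper sign and $\min_{k\le j}m_k\to0$ for the lower sign.

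By \eqref{tr}, $Z(T,\cdot\,;\cdot)$ is the kernel of $\int_0^\infty\varphi(T,r)U(r)\,dr$. Since $\varphi(T,r)\le Ce^{-r}$, we have $\int Z(T,x;\xi)F_k(\xi)\,d\xi\le Cm_k$. So the lower bound in \eqref{twoZ} is not uniform in $j$.

Suppose that the upper bound is uniform. Since $\varphi(T,r)\ge C^{-1}$ for $r\le1$, the kernel of $H=\int_0^1U(r)\,dr$ is then at most $C\EE_n^\sigma(T,x-\xi)\le CJ(x-\xi)$. The semigroup property gives $\mathcal R\le H+\mathcal RH$ on nonnegative functions, whence
$$
\mathcal R\le H+H^2+\dots+H^n+\mathcal RH^n .
$$
The convolution powers of $J$ are bounded outside any neighborhood of the origin, the $n$-th power is bounded everywhere, and $\mathcal R1=1$. Thus $m_j\le C$, a contradiction. $\quad\Box$

\section{MEASURABLE COEFFICIENTS}

{\bf 7.1.} {\it A priori estimates}. In Sect. 7.1 and 7.2 the constants do not depend on $\omega$. For smooth $L\in\LL$ we use Krylov's estimate \cite[Chapter 2]{Kr} and the Krylov--Safonov theorem \cite{KS}. They provide $C,\lambda>0$ and $\beta_0\in(0,1)$, depending only on $n$ and $\delta$, such that
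\begin{gather}
\int_0^\infty e^{-\lambda r}U(0,r)|g(r,\cdot)|(x)\,dr\le C\|g\|_{L_{n+1}((0,\infty)\times\Rn)},\label{kry}\\
|U(0,r)g(x)-U(0,r)g(x')|\le Ce^{Cr}r^{-\beta_0/2}|x-x'|^{\beta_0}\sup|g| .\label{ks}
\end{gather}
By the approximation used in Sect. 4.2, both inequalities hold for all $L\in\LL$.

In the formula \eqref{FK} for $Wf$ only the values $r\le\zeta_t$ contribute. Hence \eqref{kry} gives
$$
|Wf(t,x)|\le C\,\E\left[e^{\lambda\zeta_t}\left(\int_0^\infty\|f(t-S_r,\cdot)\|_{L_{n+1}}^{n+1}dr\right)^{\frac1{n+1}}\right].
$$
By H\"older's inequality and \eqref{pot}, this is bounded by the last term in \eqref{abp}. Further, \eqref{mom}, \eqref{tr} and Lemma 1 imply
\begin{equation}\label{mass}
\begin{gathered}
\int_{\Rn}Y\,(1+|x-\xi|^2)\,d\xi\le C(t-\tau)^{\alpha-1},\\
\left|\int_{\Rn}Z\,d\xi-1\right|+\int_{\Rn}Z\,|x-\xi|^2d\xi\le Ct^\alpha .
\end{gathered}
\end{equation}
This proves \eqref{abp}.

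Now let $u=WF$, where $F$ is any Borel function with $|F|\le t^{-\alpha}$. Then $|u|\le C$. By \eqref{FK}, \eqref{ks} and Lemma 1,
\begin{equation}\label{holx}
|u(t,x)-u(t,x')|\le Ct^{-\alpha\beta_0/2}|x-x'|^{\beta_0}.
\end{equation}
To treat the time variable, we compare $u$ with its average $u_h(t,x)=\E\,u(t-S_h,x)$, where $0<h\le t^\alpha$. Split the integral \eqref{FK} at $r=h$. The first identity in \eqref{mom} and the independence of the increments of $S$ give
$$
u(t,x)=\int_0^h\E\left[U_t(0,r)F(t-S_r,\cdot)(x)\right]dr+\E\left[U_t(0,h)u(t-S_h,\cdot)(x)\right].
$$
The first term is $O(ht^{-\alpha})$ by \eqref{pot}. By \eqref{mom} and \eqref{holx}, the second term differs from $u_h(t,x)$ by at most
$$
Ch+Ch^{\beta_0/2}\,\E(t-S_h)^{-\alpha\beta_0/2}.
$$
By Jensen's inequality and \eqref{pot}, the last expectation is at most $Ct^{-\alpha\beta_0/2}$. Thus
$$
|u(t,x)-u_h(t,x)|\le C(ht^{-\alpha})^{\beta_0/2}.
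$$
On the other hand, $\psi(\cdot,1)$ has bounded variation, so that for $t'>t$
$$
|u_h(t',x)-u_h(t,x)|\le C\int_{\mathbb R}|\psi(v+t'-t,h)-\psi(v,h)|\,dv\le C(t'-t)h^{-1/\alpha}.
$$
For $t'\le2t$ we take $h=t^\alpha((t'-t)/t)^{\alpha/2}$ and obtain
$$
|u(t',x)-u(t,x)|\le C\left(\frac{t'-t}t\right)^{\alpha\beta_0/4}.
$$
For $t'>2t$ this holds because $|u|\le C$. Together with \eqref{holx}, it proves \eqref{hol} with $\beta=\alpha\beta_0/4$.

\medskip
{\bf 7.2.} {\it Passage to the limit}. Let $Y^\varepsilon$ correspond to $B^\varepsilon$. Extend $Y^\varepsilon(t,x;\cdot,\cdot)$ by zero to $\tau\ge t$, and regard it as an element of
$$
X=L_1\left((0,T)\times\Rn,\ \tau^{-\alpha}d\tau\,d\xi\right).
$$
The H\"older estimate was proved for all $F$ with $|F|\le\tau^{-\alpha}$. By duality, the maps $(t,x)\mapsto Y^\varepsilon(t,x;\cdot,\cdot)\in X$ are locally equicontinuous for $t>0$.

Fix $(t,x)$. By \eqref{mass}, the $X$-norm of $Y^\varepsilon$ outside a large compact subset of $(0,t)\times\Rn$ is small uniformly in $\varepsilon$. By \eqref{abp} and duality, the kernels are bounded in $L_{(n+1)/n}$ on each such compact subset. Hence they form a relatively weakly compact subset of $X$. The diagonal process and the equicontinuity give a sequence $\varepsilon_k\to0$ along which they converge weakly for every $(t,x)$. Let $Y\ge0$ be the limit, and define $Z$ by \eqref{Z}.

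The solutions then converge to \eqref{rep} pointwise, and by \eqref{hol} locally uniformly for $t>0$. By the second line of \eqref{mass}, they tend to $u_0$ as $t\to0$, locally uniformly in $x$ and uniformly in $\varepsilon$. Theorem 3 is proved. $\quad\Box$

\medskip
{\it Remark}. Theorem 2 concerns conditions on the modulus of continuity, and integral conditions can go further. Let $b_j=c=0$. Suppose that, for all $t$, the mean oscillation of $a_{ij}(t,\cdot)$ over every ball of radius $h$ is at most $\omega(h)$, where $\omega$ is a Dini modulus. This property survives substitutions of time and mollification. Under it, the parabolic kernel has two-sided Gaussian bounds for times up to 1, with constants depending only on $n,\delta,\omega$; see \cite{KLS}. By \eqref{mom} they extend to all times with the factors $e^{\pm Ch}$. By \eqref{tr} and Lemma 1, the kernels of Theorem 3 b) then satisfy \eqref{twoZ} and \eqref{twoY} almost everywhere.

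\medskip
{\bf 7.3.} {\it Equations in divergence form}. Let $a_{ij}^\varepsilon$ be the mollifications of $a_{ij}$ in $x$. Theorem 1 applies to $B^\varepsilon=\partial_i(a_{ij}^\varepsilon\partial_j\,\cdot\,)$ for every $T$, and the kernel \eqref{Y} does not depend on $T$. The operators $B^\varepsilon(\theta(s))$ and their mollifications are in divergence form, with the ellipticity constant $\delta$. By Aronson's theorem \cite{A}, their kernels satisfy
$$
C^{-1}G_C(r,x-\xi)\le p(0,x;r,\xi)\le CG_\sigma(r,x-\xi)\quad\text{for all }r>0,
$$
with constants depending only on $n$ and $\delta$. By \eqref{tr},
\begin{equation}\label{aro}
C^{-1}\int_0^\infty G_C(r,x-\xi)\psi(t-\tau,r)\,dr\le Y^\varepsilon\le\overline Y:=C\int_0^\infty G_\sigma(r,x-\xi)\psi(t-\tau,r)\,dr .
\end{equation}
Along a sequence $\varepsilon_k\to0$ the ratios $Y^\varepsilon/\overline Y$ converge weakly${}^*$ in $L_\infty$, as functions of all four variables. Denote the limit by $Y/\overline Y$, and define $Z$ by \eqref{Z}. Then $Y$ satisfies \eqref{aro} almost everywhere. Lemma 1 with $\lambda=0$ gives \eqref{twoZ} and \eqref{twoY} for all times.

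Let $u_0,f$ be smooth and compactly supported, and let $u^\varepsilon$ be the solution for $B^\varepsilon$ given by Theorem 1. We have $\|\EE_k^\sigma(t,\cdot)\|_{L_1}=Ct^{\alpha(n-k)/2}$ for $k<n+2$. So the estimates a)(i) and Young's inequality show that $u^\varepsilon\in L_2(0,T;H^1)$. By \eqref{volt}, $u^\varepsilon$ is a weak solution.

If $u$ is the weak solution for $B$, then $u-u^\varepsilon$ is the weak solution for $B^\varepsilon$ with zero initial value and the right-hand side $\partial_i((a_{ij}-a_{ij}^\varepsilon)\partial_ju)$. This right-hand side tends to zero in $L_2(0,T;H^{-1})$ by dominated convergence. Hence $u^\varepsilon\to u$ in $L_2(0,T;H^1)$. On the other hand, $u^{\varepsilon_k}$ converges in the sense of distributions to the function \eqref{rep}, by the choice of $Y$. Thus \eqref{rep} holds for smooth compactly supported data. Both sides depend continuously in $L_2$ on square integrable data, the right-hand side by Young's inequality. Theorem 4 is proved. $\quad\Box$

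\end{document}
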